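\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{F^{\mathrm{rad}}}
\newcommand{\cS}{\mathcal S}

\title{\sc A Hopf--Tsuji--Sullivan dichotomy without antipodality
for products of rank one Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a group acting properly on each of finitely many locally compact
Hadamard spaces, with two elements which are independent rank one isometries of all
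of them. We prove a Hopf--Tsuji--Sullivan dichotomy for the generalized conformal
densities of $\Gamma$ on the product. Divergence of the Poincar\'e series is
equivalent to the radial limit set having full measure, and to ergodicity on pairs,
and it implies that the density is unique. We do not assume that the limit set is
antipodal, nor that the limit sets in the factors are related by boundary maps.
We deduce rigidity of the densities and, for a class of groups, differentiability of
the exponent of growth. An example shows that the dichotomy fails for general
discrete groups of the product.
\end{abstract}

\section{Introduction}

Let $X=X_1\times\cdots\times X_r$ be a product of locally compact Hadamard spaces
with base point $o$. Throughout, $\Gamma<\Is(X_1)\times\cdots\times\Is(X_r)$ is a
discrete group containing elements $g,h$ such that $g_i$ and $h_i$ are independent
rank one isometries of $X_i$ for every $i$. For $\gamma\in\Gamma$ and $b\in\RR^r$ we
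write
\[
|\gamma|_i=d_i(o_i,\gamma_io_i),\qquad b(\gamma)=\sum_i b_i|\gamma|_i,\qquad
P(b)=\sum_{\gamma\in\Gamma}e^{-b(\gamma)} .
\]
Let $E$ be the set of unit vectors in $\RR^r_{\ge0}$, called slopes. The exponent of
growth $\delta_\theta(\Gamma)$ is the exponential growth rate of the number of orbit
points whose direction $(|\gamma|_i)_i/d(o,\gamma o)$ is close to $\theta\in E$. Its
homogeneous extension $\Psi_\Gamma$ is concave, and equals $-\infty$ exactly outside
the limit cone \cite[Theorem E]{L1}. A vector $b$ is \emph{tangent} at $\theta$ if
$\langle b,\cdot\rangle\ge\Psi_\Gamma$ with equality at $\theta$.

Extending work of Burger \cite{Bu} and Quint \cite{Q}, Link \cite{L2} constructed a
$(b,\theta)$-density whenever $b$ is tangent at a slope $\theta$ with positive
coordinates and $\delta_\theta(\Gamma)>0$. For such slopes she showed that a
$(b,\theta)$-density has no atoms at radial limit points, and that
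$\langle b,\theta\rangle=\delta_\theta(\Gamma)$ if it charges the radial limit set
$L_\Gamma^{\mathrm{rad}}$. This leaves open when the radial limit set is charged, and
whether the density is unique or ergodic. These are the questions of the present
paper.

We work on the Furstenberg boundary $F=\partial X_1\times\cdots\times\partial X_r$.
For $\xi\in F$ we put $\beta^b_\xi(x,y)=\sum_ib_i\beta_{\xi_i}(x_i,y_i)$, where
$\beta_{\xi_i}$ is the Busemann function.

\begin{df}
A \emph{$b$-density} is a Borel probability measure $\mu$ on $F$ such that
\[
\frac{d\gamma_*\mu}{d\mu}(\xi)=e^{\beta^b_\xi(o,\gamma o)}\qquad(\gamma\in\Gamma).
\]
The \emph{shadow} $S_R(\gamma)$ is the set of $\xi\in F$ such that, for every $i$, the
ray from $o_i$ to $\xi_i$ comes within distance less than $R$ of $\gamma_io_i$. A
point is \emph{radial} if it lies in $S_R(\gamma_n)$ for some $R$ and some sequence
with $\min_i|\gamma_n|_i\to\infty$. The radial points form a $\Gamma$-invariant Borel
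set $\rad$.
\end{df}

The boundary points of $X$ of slope $\theta$ form a copy of
$\prod_{\theta_i>0}\partial X_i$. Up to scaling, a $(b,\theta)$-density in the sense
of \cite{L2} is a $b$-density on this product with support in the limit set; here
$b_i=0$ is required whenever $\theta_i=0$.

For $r=1$ the questions above are answered by the Hopf--Tsuji--Sullivan dichotomy,
see \cite{Ro,L3}. In higher rank Lie groups, Burger, Landesberg, Lee and Oh
\cite{BLLO} proved a dichotomy for the part of the Poincar\'e series near a single
direction. For the full series, the dichotomy is known for transverse groups, by
Canary, Zhang and Zimmer \cite{CZZ} and Kim, Oh and Wang \cite{KOW}. There are
abstract versions for convergence actions \cite{BCZZ} and for systems in which
intersecting shadows are nested (see \cite[Section 2]{KZ1}). Kim and Zimmer
\cite{KZ2} recently treated the Furstenberg boundary, for linear forms that involve
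only the transverse directions.

In a product of rank one symmetric spaces, transversality consists of two conditions.
The group must act properly on every factor, and it must be \emph{antipodal}: distinct
limit points in $F$ differ in every coordinate. The second condition makes the limit
sets in the factors equivariantly homeomorphic. It already fails for a surface group
acting on $\mathbb H^2\times\mathbb H^3$ by a Fuchsian and a degenerate Kleinian
representation. We remove this condition, and we allow Hadamard factors.

\begin{df}
Adapting a term from \cite{L1}, we call $\Gamma$ a \emph{graph group} if it acts
properly on every factor, that is, $\{\gamma:|\gamma|_i\le R\}$ is finite for all $i$
and $R$.
\end{df}

We call a nonsingular action on $(M,\nu)$ \emph{conservative} if
$\sum_\gamma d\gamma_*\nu/d\nu=\infty$ almost everywhere. Our main result is the
following.

\begin{main}\label{A}
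Let $\Gamma$ be a graph group, $b\in\RR^r$, and $\mu$ a $b$-density. The following
are equivalent:
\begin{enumerate}
\item[\rm(i)] $P(b)=\infty$;
\item[\rm(ii)] $\mu(\rad)>0$;
\item[\rm(iii)] $\mu(\rad)=1$;
\item[\rm(iv)] $\Gamma$ acts conservatively on $(F\times F,\mu\otimes\mu)$;
\item[\rm(v)] $\Gamma$ acts ergodically on $(F\times F,\mu\otimes\mu)$.
\end{enumerate}
If they hold, then $\mu$ is the only $b$-density, it is ergodic, and its projections
to the spaces $\partial X_i$ have no atoms.
\end{main}

For graph groups this sharpens Theorems B and D of \cite{L2} as follows. The slope
may be singular, and $\delta_\theta(\Gamma)$ may vanish.

\begin{main}\label{B}
Let $\Gamma$ be a graph group and let $b$ be tangent at $\theta\in E$, with $b_i=0$
whenever $\theta_i=0$. Then a $(b,\theta)$-density exists, and it is unique up to
scaling if $P(b)=\infty$. If $b$ is tangent at no other slope, then
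$L_\Gamma^{\mathrm{rad}}$ has full measure when $P(b)=\infty$, and measure zero
otherwise.
\end{main}

The next statement extends the Manhattan curve theorems of \cite{Bu} and \cite{CZZ}
to graph groups.

\begin{main}\label{C}
Let $\Gamma$ be a graph group and $\mu$ a $b$-density with $P(b)=\infty$.
\begin{enumerate}
\item[\rm(a)] Every $b'$-density is singular to $\mu$, unless $b-b'$ is bounded on
$\Gamma$.
\item[\rm(b)] If $b=tb'+(1-t)b''$ with $0<t<1$, and both $b'$ and $b''$ admit
densities, then $b'-b''$ is bounded on $\Gamma$.
\end{enumerate}
\end{main}

In one natural situation divergence is automatic.

\begin{main}\label{D}
Let $r\ge2$, let the factors be $\mathrm{CAT}(-1)$, and let $\Gamma$ be a finitely
generated graph group whose orbit maps to $X_1,\dots,X_{r-1}$ are quasi-isometric
embeddings. If $b$ is tangent at a slope $\theta$ with $\theta_r>0$, then
$P(b)=\infty$, and there is exactly one $b$-density. Moreover, $\Psi_\Gamma$ is
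continuously differentiable in the interior of the limit cone.
\end{main}

This applies to a closed surface group with a Fuchsian representation and an
\emph{arbitrary} discrete faithful representation in $\mathrm{PSL}_2(\mathbb C)$.
Earlier regularity results, such as \cite{Kao,CT,RW}, concern quasi-isometric or
type-preserving actions.

One would like Theorem~\ref{A} to hold for all discrete groups of the product. Our
last result shows that it does not, although Theorem E of \cite{L2} holds without
its restrictions on $\theta$.

\begin{main}\label{E}
\begin{enumerate}
\item[\rm(a)] For every $\Gamma$ and every $\theta\in E$, no radial limit point is an
atom of a $(b,\theta)$-density.
\item[\rm(b)] There are a discrete group $\Gamma$ of a product of two trees and a
vector $b$, tangent at every slope, such that $P(b)=\infty$ and there are two
distinct $b$-densities which are supported on the limit set and give $\rad$ measure
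zero.
\end{enumerate}
\end{main}

The group in (b) is a direct product. We do not know whether Theorem~\ref{A} holds
for irreducible groups with non-discrete projections. When $P(b)<\infty$ we show that
the action on pairs is not conservative, but we do not claim that it is completely
dissipative.

The difficulty in Theorem~\ref{A} is that intersecting shadows need not be nested:
$\gamma'o$ may lie beyond $\gamma o$ in one factor and before it in another. We do
not exclude such crossings. We remove them by discarding orbit points, while keeping
a fixed proportion of the Poincar\'e series. In a crossing pair, the point of smaller
weight has the other point beyond it in some factor. A count of children and parents
in a forest then gives a direction in which points carrying half of the weight see
nothing heavier. This count is modelled on arguments of Burton and Keane \cite{BK},
Adams \cite{Ad}, and Benjamini and Schramm \cite{BS}. After it we use the second
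moment method of Aaronson and Sullivan \cite{AS} and an $L^2$ form of Hopf's argument
(compare \cite{Cou}).

Sections~\ref{prelim} and~\ref{products} collect facts about Hadamard spaces and
densities. Section~\ref{order} contains the removal of crossings.
Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{dich}, and
Section~\ref{appl} gives the applications and the counterexample.

\section{Preliminaries}\label{prelim}

Let $(Y,d)$ be a locally compact Hadamard space with base point $o$. We fix a metric
$\dist$ inducing the cone topology on the compact space
$\overline Y=Y\cup\partial Y$. For $p\in Y$ and $x\in\overline Y$ let $\sigma_{p,x}$
be the geodesic from $p$ to $x$. A geodesic \emph{passes $p$ within $R$} if it
contains a point at distance less than $R$ from $p$. These points form an interval.
So if $d(p,q)>2R$ and an oriented geodesic passes both $p$ and $q$ within $R$, it
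does so in a well-defined order.

We use \emph{convexity} in the following form. If $d(p,p')<R$, then $\sigma_{p,x}$
and $\sigma_{p',x}$ stay at distance less than $R$, when parametrized affinely on
$[0,1]$ for $x\in Y$ and by arc length for $x\in\partial Y$. The Busemann function is
$\beta_\xi(p,q)=\lim_{x\to\xi}(d(p,x)-d(q,x))$. If $\sigma_{p,\xi}$ passes $q$ within
$R$, then
\begin{equation}\label{bus}
d(p,q)-2R\le\beta_\xi(p,q)\le d(p,q).
\end{equation}

An isometry $h$ is \emph{rank one} if it translates a geodesic which bounds no flat
half-plane. We denote the attracting and repelling endpoints by $h^\pm$. Two rank one
isometries are \emph{independent} if their four endpoints are distinct.

\begin{lem}[{\cite[Lemmas III.3.1 and III.3.3]{Ba}}]\label{ball}
Let $h$ be a rank one isometry.
\begin{enumerate}
\item[\rm(a)] There are $c>0$ and disjoint open neighborhoods $U^\pm$ of $h^\pm$ in
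$\overline Y$ such that every point of $U^-$ is joined to every point of $U^+$ by a
geodesic, and all these geodesics pass $o$ within $c$.
\item[\rm(b)] For any neighborhoods $V^\pm$ of $h^\pm$ and all large $n$ we have
$h^{\pm n}(\overline Y\setminus V^\mp)\subset V^\pm$.
\end{enumerate}
\end{lem}

By (b), a nonzero power of $h$ fixes no boundary point other than $h^\pm$.

\begin{lem}\label{near}
For all $R,\eps>0$ there is $\rho>2R$ with the following property. If a geodesic
ending at $x\in\overline Y$ passes first $o$ and then $p$ within $R$, and
$d(o,p)>\rho$, then $\dist(p,x)<\eps$.
\end{lem}

\begin{proof}
By convexity, $\sigma_{o,x}$ passes $p$ within $2R$. Suppose that $(p_n,x_n)$ are
counterexamples with $p_n\to\zeta\in\partial Y$. The points of $\sigma_{o,x_n}$ near
$p_n$ also tend to $\zeta$. Hence $x_n\to\zeta$, a contradiction.
\end{proof}

\section{Densities on products of Hadamard spaces}\label{products}

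Let $\widehat X=\overline X_1\times\cdots\times\overline X_r$, with the maximum of
the metrics $\dist$. We omit the index from $\gamma_i$ and $o_i$ when the factor is
clear. Choose $U_i^\pm$ for $h_i$ as in Lemma~\ref{ball}, with a common constant $c$,
and set
\[
U^\pm=\prod_iU_i^\pm,\qquad F^\pm=F\cap U^\pm,\qquad
\Gamma_*=\{\gamma:\gamma o\in U^+,\ \gamma^{-1}o\in U^-\}.
\]
The constants in $\lesssim$ and $\asymp$ may depend on $\Gamma$, on the densities and
on our fixed choices, but never on the variable group elements or on the parameter
$s$ introduced below.

Let $\xi\in F$. For each $i$ at most one integer $m$ satisfies $g_i^m\xi_i=h_i^-$. So
for a suitable $m$ we have $h^ng^m\xi\to h^+$. In the same way, the closure of every
orbit contains $h^-$ and $g^\pm$. Therefore $\Lambda=\overline{\Gamma h^+}$ is the
smallest nonempty closed invariant subset of $F$. In particular, every open set which
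meets $\Lambda$ has positive measure for every density. By compactness there is a
finite set $\Phi=\Phi^{-1}\subset\Gamma$ with $F=\Phi F^+=\Phi F^-$.

If $\gamma^{-1}o\in U^-$, then the geodesics from $o$ to $\gamma U_i^+$ pass
$\gamma o$ within $c$. So in this case Lemma~\ref{near} gives
\begin{equation}\label{shrink}
\gamma F^+\subset S_c(\gamma),\qquad
\sup_{x\in\gamma U_i^+}\dist(\gamma o,x)\to0\quad\text{as }|\gamma|_i\to\infty .
\end{equation}
For a $b$-density we have
$\mu(\gamma Z)=\int_Z\exp\beta^b_\xi(o,\gamma^{-1}o)\,d\mu(\xi)$. Together with
\eqref{bus} this yields the shadow estimates
\begin{align}
\mu(S_R(\gamma))&\lesssim_R e^{-b(\gamma)}&&\text{for all }\gamma,\label{upper}\\
\mu(\gamma Z)&\asymp e^{-b(\gamma)}\mu(Z)
&&\text{if }\gamma^{-1}o\in U^-\text{ and }Z\subset F^+\text{ is Borel}.\label{jac}
\end{align}
Both \eqref{shrink} and \eqref{jac} also hold with $+$ and $-$ exchanged.

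\begin{proof}[Proof of Theorem~\ref{E}(a)]
Discreteness has not been used so far, so we may discard the factors with
$\theta_i=0$. Let $\xi\in S_R(\gamma_n)$ with $\min_i|\gamma_n|_i\to\infty$. After
passing to a subsequence, $\gamma_n^{-1}o$ converges to a point of $F$, and there is
$\alpha\in\Phi$ with $(\gamma_n\alpha)^{-1}o\in U^-$ for all $n$. The set
$\Lambda\cap F^+$ contains $h^+$ and $h^Ng^+$ for large $N$, so there are disjoint
sets $Z_1,Z_2\subset F^+$ of positive measure. By \eqref{shrink} the disjoint sets
$\gamma_n\alpha Z_1$ and $\gamma_n\alpha Z_2$ shrink to $\xi$. One of them omits
$\xi$, so the smaller of their measures tends to zero. Now \eqref{jac} gives
$e^{-b(\gamma_n)}\to0$, and \eqref{upper} gives $\mu(\{\xi\})=0$.
\end{proof}

For $D\subset E$ let $\Gamma_D$ be the set of elements with direction in $D$. We
recall the basic criterion for convergence.

\begin{prp}[{\cite[Proposition 4.1]{L2}}]\label{crit}
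Let $D\subset E$ be relatively open and let $f:\RR^r_{\ge0}\to\RR$ be continuous and
homogeneous. The series $\sum_{\Gamma_D}e^{-f(|\gamma|_1,\dots,|\gamma|_r)}$ diverges
if $f<\Psi_\Gamma$ at some point of $D$, and converges if $f>\Psi_\Gamma$ on
$\overline D$.
\end{prp}

\emph{From now on, except in the final example, $\Gamma$ is a graph group.} Then all
accumulation points of $\Gamma o$ in $\widehat X$ lie in $F$. For $0<s\le1$ we put
\[
\omega_s(\gamma)=e^{-b(\gamma)-s|\gamma|_1},\qquad
\omega_s(A)=\sum_{\gamma\in A}\omega_s(\gamma),\qquad P_s=\omega_s(\Gamma).
\]

\begin{lem}\label{normal}
\begin{enumerate}
\item[\rm(a)] For all but finitely many $\gamma$ there are $\alpha,\alpha'\in\Phi$
with $\alpha\gamma\alpha'\in\Gamma_*$.
\item[\rm(b)] If a $b$-density exists, then $P_s<\infty$. If moreover $P(b)=\infty$,
then $P_s\to\infty$ as $s\to0$, and $\omega_s(\Gamma_*)\gtrsim P_s$ for small $s$.
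\item[\rm(c)] If $b$ is tangent at some slope, there is a $b$-density with support
$\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise there are distinct exceptions $\gamma_n$ with $\gamma_no\to\xi\in F$
and $\gamma_n^{-1}o\to\eta\in F$. Choose $\alpha,\alpha'\in\Phi$ with
$\alpha\xi\in U^+$ and $\alpha'^{-1}\eta\in U^-$. Then
$\alpha\gamma_n\alpha'\in\Gamma_*$ for large $n$, a contradiction.

(b) Since $\Gamma$ acts properly on $X_1$, the sets $\gamma F^+\subset S_c(\gamma)$
with $\gamma\in\Gamma_*$ and $k\le|\gamma|_1<k+1$ have multiplicity bounded
independently of $k$. By \eqref{jac}, the sum of $e^{-b(\gamma)}$ over these $\gamma$
is bounded. Hence $\omega_s(\Gamma_*)<\infty$. The map
$\gamma\mapsto\alpha\gamma\alpha'$ from (a) has bounded fibers and changes $\omega_s$
by a bounded factor, so $P_s\lesssim1+\omega_s(\Gamma_*)$. All claims follow.

(c) This is Patterson's construction; compare \cite{CZZ}. By Proposition~\ref{crit},
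the series $\sum e^{-b(\gamma)-sd(o,\gamma o)}$ has abscissa of convergence $0$.
Patterson's lemma \cite{Pa} gives a non-decreasing function $k\ge1$ with
$k(t+1)/k(t)\to1$ such that
\[
m_s=\sum_\gamma k(d(o,\gamma o))\,e^{-b(\gamma)-sd(o,\gamma o)}\,\mathrm{Dirac}_{\gamma o}
\]
has finite mass for $s>0$, and this mass tends to infinity as $s\to0$. Let $\mu$ be a
weak limit on $\widehat X$ of the normalized measures. For $\alpha\in\Gamma$ the
function $z\mapsto\sum_ib_i(d_i(o,z_i)-d_i(\alpha o,z_i))$ extends continuously to
$\widehat X$, with values $\beta^b_\xi(o,\alpha o)$ on $F$. The other factors in
$d\alpha_*m_s/dm_s$ tend to $1$ as $s\to0$ and $z\to\infty$. So $\mu$ is a
$b$-density. Every point of its support is a limit $\xi=\lim\gamma_no\in F$. Along a
subsequence $(\gamma_n\alpha)^{-1}o\in U^-$ for some $\alpha\in\Phi$, and
\eqref{shrink} gives $\xi=\lim\gamma_n\alpha h^+\in\Lambda$.
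\end{proof}

\section{Ordering shadows}\label{order}

For a large $N$, the $2r$ points $q^j=h^{N+j}g^+$, $1\le j\le2r$, lie in
$\Lambda\cap F^+$, and any two of them differ in every coordinate. Let $B_i^j(t)$ be
the open ball of radius $t$ about $q_i^j$ in $(\overline X_i,\dist)$. Choose
$\eps>0$ such that, for each $i$, the balls $B_i^j(4\eps)$ are pairwise disjoint and
contained in $U_i^+$. Put
\[
O_j=F\cap\prod_iB_i^j(\eps).
\]
Replacing $h$ by $h^{-1}$, and decreasing $\eps$ if necessary, we also obtain sets
$O_j'\subset F^-$. Choose $\rho>10c$ such that Lemma~\ref{near} holds in every factor
for $R=2c$ and this $\eps$. The symmetric set
\[
K=\{\gamma:|\gamma|_i\le\rho\text{ for some }i\}
\]
is finite because $\Gamma$ is a graph group.

We first work in a single factor $X_i$. Call $\cS\subset\Gamma$ \emph{admissible} if
$\alpha^{-1}\gamma\notin K$ for distinct $\alpha,\gamma\in\cS$, and if there is
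$z\in\overline X_i$ with $\alpha^{-1}z\in U_i^-$ for all $\alpha\in\cS$. For distinct
$\alpha,\gamma\in\cS$, call $\alpha$ a \emph{predecessor} of $\gamma$ if
$\alpha^{-1}\gamma o\in\bigcup_jB_i^j(3\eps)$. In this case the geodesic from $z$ to
$\gamma o$ passes $\alpha o$ within $c$. So if $\gamma$ has predecessors, exactly one
of them has its orbit point nearest to $\gamma o$, namely the last one along this
geodesic. We call it the \emph{parent} of $\gamma$, and we call $\gamma$ its
\emph{child}. These relations are preserved by left translations.

\begin{lem}\label{forest}
Let $\cS$ be admissible, and let $\alpha\ne\gamma_0$ be elements of $\cS$ with
$\alpha^{-1}\gamma_0o\in B_i^j(2\eps)$. Then $\alpha$ has a child $\gamma$ with
$\alpha^{-1}\gamma o\in B_i^j(3\eps)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the geodesic from $z$ to $x=\gamma_0o$. Let $\mathcal T$ consist of
$\gamma_0$ and all $\gamma\in\cS$ with $\gamma^{-1}x\in U_i^+$. Then $\sigma$ passes
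$\gamma o$ within $c$ for each $\gamma\in\mathcal T$. This orders $\mathcal T$, with
$\gamma_0$ last. We have $\alpha\in\mathcal T$; let $\gamma$ be the next element of
$\mathcal T$. By Lemma~\ref{near},
$\dist(\alpha^{-1}\gamma o,\alpha^{-1}x)<\eps$. Hence
$\alpha^{-1}\gamma o\in B_i^j(3\eps)$, and $\alpha$ is a predecessor of $\gamma$.

Suppose that the parent $\alpha'$ of $\gamma$ is different from $\alpha$. The geodesic
from $z$ to $\gamma o$ passes $\alpha o,\alpha'o,\gamma o$ within $c$, in this order.
By convexity, $\sigma$ passes them within $2c$ in the same order. Lemma~\ref{near}
gives $\dist(\alpha'^{-1}\gamma o,\alpha'^{-1}x)<\eps$, so
$\alpha'^{-1}x\in\bigcup_kB_i^k(4\eps)\subset U_i^+$. Thus $\alpha'$ is an element of
$\mathcal T$ strictly between $\alpha$ and $\gamma$, a contradiction.
\end{proof}

The following proposition is the main step. We will apply it both to the Poincar\'e
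series and to a density.

\begin{prp}\label{select}
Let $\Gamma$ act nonsingularly on a probability space $(M,\nu)$, and let
$\pi:M\to\widehat X$ be measurable and equivariant. Let $Z\subset\pi^{-1}(U^-)$ be
measurable, with $kZ\cap Z=\emptyset$ for all $k\in K\setminus\{1\}$. Then there are
an index $j$ and a set $Z'\subset Z$ with $\nu(Z')\ge\nu(Z)/2$ such that the
following holds. Suppose that $\gamma\ne1$, and that $(a,\xi)$ and
$(\gamma^{-1}a,\gamma^{-1}\xi)$ both lie in $Z'\times O_j$. Then geodesics from
$\pi(a)_i$ to $\xi_i$ pass $o$ and $\gamma o$ within $c$, in an order which does not
depend on $i$.
\end{prp}

\begin{proof}
Let $w_a(\gamma)=(d\gamma_*\nu/d\nu)(a)$. After removing an invariant null set, we
have $w_a(\gamma\alpha)=w_a(\gamma)w_{\gamma^{-1}a}(\alpha)$ everywhere. For $t>0$
put
\[
\cS_t(a)=\{\gamma:\gamma^{-1}a\in Z,\ w_a(\gamma)\ge t\}.
\]
This set is admissible in each factor, with $z=\pi(a)_i$, and
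\begin{equation}\label{equi}
\cS_t(\gamma^{-1}a)=\gamma^{-1}\cS_{tw_a(\gamma)}(a).
\end{equation}
Note that $1\in\cS_t(a)$ if and only if $a\in Z$ and $t\le1$. Let $Z_{ij}$ be the set
of $a\in Z$ for which $\cS_1(a)$ contains some $\gamma\ne1$ with
$\gamma_io_i\in B_i^j(2\eps)$.

Fix $i$. Let $T(a,\gamma)$ be the Lebesgue measure of the set of $t>0$ such that $1$
and $\gamma$ lie in $\cS_t(a)$, and $1$ is the parent of $\gamma$ there. For $t\le1$
we have $\cS_t(a)\supset\cS_1(a)$. Since the balls $B_i^j(3\eps)$ are disjoint,
Lemma~\ref{forest} gives
\[
\sum_\gamma T(a,\gamma)\ge\#\{j:a\in Z_{ij}\}.
\]
By \eqref{equi}, $w_a(\gamma)T(\gamma^{-1}a,\gamma^{-1})$ is the measure of the set of
$t$ for which $\gamma$ is the parent of $1$ in $\cS_t(a)$. As parents are unique, the
sum of these numbers over $\gamma$ is at most $\mathbf 1_Z(a)$. A change of variables
now gives
\[
\sum_j\nu(Z_{ij})\le\int\sum_\gamma T(a,\gamma)\,d\nu
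=\int\sum_\gamma w_a(\gamma)T(\gamma^{-1}a,\gamma^{-1})\,d\nu\le\nu(Z).
\]
There are $r$ factors and $2r$ indices $j$. Hence some $j$ satisfies
$\sum_i\nu(Z_{ij})\le\nu(Z)/2$, and we set $Z'=Z\setminus\bigcup_iZ_{ij}$.

Let $a,\xi,\gamma$ be as in the statement; then $\gamma\notin K$. By
Lemma~\ref{ball}, a geodesic from $\pi(a)_i$ to $\xi_i$ passes both $o$ and
$\gamma o$ within $c$. Suppose that $o$ comes first in the factor $i$, and $\gamma o$
comes first in the factor $i'$. Lemma~\ref{near} then gives
$\gamma o\in B_i^j(2\eps)$ and $\gamma^{-1}o\in B_{i'}^j(2\eps)$. If
$w_a(\gamma)\ge1$, then $a\in Z_{ij}$. Otherwise $w_{\gamma^{-1}a}(\gamma^{-1})>1$,
and $\gamma^{-1}a\in Z_{i'j}$. Both cases contradict the definition of $Z'$.
\end{proof}

\begin{cor}\label{W}
Suppose that a $b$-density exists and $P(b)=\infty$. There are $O\in\{O_j\}$,
$O'\in\{O_j'\}$, a sequence of parameters $s\to0$, and sets $W_s\subset\Gamma_*$ with
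$\omega_s(W_s)\gtrsim P_s$ and the following property. If $\gamma,\gamma'\in W_s$,
$|\gamma|_1\le|\gamma'|_1$ and $\gamma O\cap\gamma'O\ne\emptyset$, then
\begin{equation}\label{nest}
\omega_s(\gamma')\lesssim\omega_s(\gamma)\,\omega_s(\gamma^{-1}\gamma')
\qquad\text{and}\qquad\gamma'O\subset S_{3c}(\gamma).
\end{equation}
The same holds for $W_s^{-1}$ and $O'$.
\end{cor}

\begin{proof}
Color $\Gamma$ with $\#K$ colors so that $\alpha$ and $k\alpha$ have different colors
for $k\in K\setminus\{1\}$. Apply Proposition~\ref{select} to $M=\Gamma$,
$\nu=\omega_s/P_s$ and $\pi(\alpha)=\alpha o$, where $Z$ is a color class of
$\Gamma_*^{-1}$ of largest weight. Since $\omega_s$ is invariant under inversion,
$W=Z'^{-1}$ has weight at least $\omega_s(\Gamma_*)/(2\#K)$.

Let $\gamma\ne\gamma'$ be in $W$, with $|\gamma|_1\le|\gamma'|_1$ and
$\xi\in\gamma O_j\cap\gamma'O_j$. Apply the conclusion of the proposition to the pair
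$(\gamma^{-1},\gamma^{-1}\xi)$ and the element $\gamma^{-1}\gamma'$, and translate by
$\gamma$. We find that the rays $\sigma_{o,\xi_i}$ pass $\gamma o$ and $\gamma'o$
within $c$, in the same order for all $i$. The first factor shows that $\gamma o$
comes first. So $|\gamma'|_i$ differs from $|\gamma|_i+|\gamma^{-1}\gamma'|_i$ by at
most $4c$, which gives the first part of \eqref{nest}. The rays to the points of
$\gamma'O_j$ also pass $\gamma'o$ within $c$, so the second part follows by
convexity. The case $\gamma=\gamma'$ is clear.

Now repeat the argument with $+$ and $-$ exchanged, starting from $W^{-1}$ in place
of $\Gamma_*$. This produces a subset $W_s\subset W$ with both properties, and
$\omega_s(W_s)\gtrsim P_s$ by Lemma~\ref{normal}(b). Finally, choose a sequence
$s\to0$ along which the two indices are constant.
\end{proof}

\section{The dichotomy}\label{dich}

Up to and including Proposition~\ref{double}, we assume that $\mu$ is a $b$-density
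and $P(b)=\infty$. Limits in $s$ are taken along the sequence from
Corollary~\ref{W}. Put $u_s(\gamma)=e^{-s|\gamma|_1}/P_s$ for $\gamma\in W_s$, and
$u_s(\gamma)=0$ otherwise. Then
\begin{equation}\label{mass}
\sup_\gamma u_s(\gamma)\to0,\qquad\sum_\gamma u_s(\gamma)e^{-b(\gamma)}\asymp1 .
\end{equation}
Consider the functions
\[
\varphi_s=\sum_\gamma u_s(\gamma)\mathbf 1_{\gamma O},\qquad
\psi_s=\sum_\gamma u_s(\gamma)\mathbf 1_{\gamma^{-1}O'} .
\]
By \eqref{jac} we have $\int\varphi_s\,d\mu\asymp1$. Summing over the pairs
$(\gamma,\gamma')$ from Corollary~\ref{W}, we get
\[
\int\varphi_s^2\,d\mu\lesssim P_s^{-2}\sum_{(\gamma,\gamma')}\omega_s(\gamma')
\lesssim P_s^{-2}\sum_{\gamma,k\in\Gamma}\omega_s(\gamma)\omega_s(k)=1 .
\]
In the same way $\int\psi_s^2\,d\mu\lesssim1$. In particular,
\begin{equation}\label{UI}
\int_A\varphi_s\,d\mu\lesssim\mu(A)^{1/2}\qquad\text{for all Borel sets }A\subset F.
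\end{equation}

\begin{lem}\label{rec}
If $Z\subset O$ has positive measure, then so has the set of points lying in
$\gamma Z$ for infinitely many $\gamma\in\Gamma_*$.
\end{lem}

\begin{proof}
Otherwise the functions $\sum u_s(\gamma)\mathbf 1_{\gamma Z}\le\varphi_s$ tend to
zero almost everywhere. They are uniformly integrable by \eqref{UI}, so their
integrals tend to zero. This contradicts \eqref{jac} and \eqref{mass}.
\end{proof}

\begin{lem}\label{vitali}
A finite Borel measure $\nu$ on $F$ with $\nu(\gamma O)\gtrsim e^{-b(\gamma)}$ for
all $\gamma\in\Gamma_*$ is not singular to $\mu$.
\end{lem}

\begin{proof}
Suppose it is. Given $\tau>0$, choose a compact set $C$ and an open set $V\supset C$
with $\mu(F\setminus C)<\tau$ and $\nu(V)<\tau$. By \eqref{shrink}, all but finitely
many $\gamma\in\Gamma_*$ satisfy $\gamma O\subset V$ or $\gamma O\cap C=\emptyset$.

Let $A_s$ be the union of the sets $\gamma O\subset V$ with $\gamma\in W_s$. Go
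through these sets in order of increasing $|\gamma|_1$, and select each one which is
disjoint from those selected before. By \eqref{nest}, the shadows $S_{3c}(\gamma)$ of
the selected elements cover $A_s$. Hence \eqref{upper} gives
\[
\mu(A_s)\lesssim\sum_{\gamma\text{ selected}}e^{-b(\gamma)}\lesssim\nu(V)<\tau .
\]
The finitely many exceptional $\gamma$ contribute $o(1)$ to $\int\varphi_s\,d\mu$. The
other terms vanish outside $A_s\cup(F\setminus C)$. So \eqref{UI} yields
$1\lesssim\tau^{1/2}+o(1)$, which is false for small $\tau$.
\end{proof}

\begin{prp}\label{unique}
The measure $\mu$ is the only $b$-density. It is ergodic, $\mu(\rad)=1$, and its
projections to the spaces $\partial X_i$ have no atoms.
\end{prp}

\begin{proof}
By Lemma~\ref{vitali} and \eqref{jac}, no two $b$-densities are mutually singular. If
$\mu'\ne\mu$ were a $b$-density, the normalized positive and negative parts of
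$\mu-\mu'$ would be such a pair. So $\mu$ is unique. The normalized restriction of
$\mu$ to an invariant set of positive measure is a $b$-density, so $\mu$ is ergodic.
Lemma~\ref{rec} gives $\mu(\rad)>0$, and hence $\mu(\rad)=1$.

Suppose that the $i$-th projection has an atom. By ergodicity it is purely atomic.
Given $\tau>0$, there is then a finite set $Q\subset\partial X_i$ such that
$A=\{\xi:\xi_i\notin Q\}$ has measure less than $\tau$. The center $h^mg^+$ of $O$ is
the limit of the points $h^mg^kh^+\in\Lambda$, whose $i$-th coordinates are distinct.
So $O$ contains sets $Z_1,Z_2$ of positive measure, independent of $\tau$, with
disjoint $i$-th projections. For all but finitely many $\gamma\in\Gamma_*$, the
$i$-th projection of $\gamma O$ contains at most one point of $Q$. For these $\gamma$,
one of $\gamma Z_1$ and $\gamma Z_2$ lies in $A$. By \eqref{jac} and \eqref{mass} we
get $\liminf\int_A\varphi_s\,d\mu\gtrsim1$, which contradicts \eqref{UI} for small
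$\tau$.
\end{proof}

\begin{prp}\label{double}
The action of $\Gamma$ on $(F\times F,\mu\otimes\mu)$ is ergodic.
\end{prp}

\begin{proof}
Let $f$ be the indicator function of an invariant Borel set, and put
\[
\Delta(\xi)=\int_{O'}\int_{O'}|f(\eta,\xi)-f(\eta',\xi)|\,d\mu(\eta)\,d\mu(\eta').
\]
We first show that $Z=\{\Delta=0\}$ has positive measure. Let $v$ be a continuous
function on $F\times F$, and let $\gamma\in\Gamma_*$. By invariance of $f$,
\[
\int_{\gamma O}\Delta\,d\mu\le
2\int_{\gamma O}\int_{O'}|f-v|(\gamma^{-1}\eta,\gamma^{-1}\xi)\,d\mu(\eta)\,d\mu(\xi)
+\eps_\gamma\,\mu(\gamma O),
\]
where $\eps_\gamma$ is the largest oscillation of $v$ on a set
$\gamma^{-1}O'\times\{\zeta\}$. By \eqref{shrink}, $\eps_\gamma\to0$ as $\gamma$
leaves finite sets. According to \eqref{jac}, the map $\gamma^{-1}$ multiplies $\mu$
by a factor $\asymp e^{b(\gamma)}$ on $\gamma O$ and by a factor
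$\asymp e^{-b(\gamma)}$ on $O'$. So the double integral is comparable to the integral
of $|f-v|$ over $\gamma^{-1}O'\times O$. Multiplying by $u_s(\gamma)$ and summing, we
obtain
\[
\limsup_s\int\varphi_s\Delta\,d\mu\lesssim
\limsup_s\iint\psi_s(\eta)\,|f-v|(\eta,\xi)\,d\mu(\eta)\,d\mu(\xi)
\lesssim\|f-v\|_{L^2}.
\]
As $v$ is arbitrary, $\int\varphi_s\Delta\,d\mu\to0$. For every $\tau>0$,
\eqref{UI} now gives
\[
1\lesssim\int\varphi_s\,d\mu\lesssim
\tau^{-1}\int\varphi_s\Delta\,d\mu+\mu(\Delta<\tau)^{1/2}.
\]
Letting first $s\to0$ and then $\tau\to0$ shows that $\mu(Z)>0$.

Choose $\alpha,\alpha'\in\Gamma$ with $\alpha h^-\in O'$ and $\alpha'h^+\in O$, and
put $k=\alpha'h^n\alpha^{-1}$. Since the projections of $\mu$ have no atoms, almost
every $\xi$ differs from $\alpha h^-$ in all coordinates. So for large $n$,
Lemma~\ref{ball}(b) shows that $Z_1=kZ\cap O$ has positive measure, and that
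\[
kO'\supset V:=\prod_i(\partial X_i\setminus U_i^+).
\]
For $\xi\in\gamma Z_1$, the function $f(\cdot,\xi)$ is therefore almost everywhere
constant on $\gamma V$.

By Lemma~\ref{rec}, a set of points $\xi$ of positive measure lies in $\gamma_mZ_1$
for a sequence of distinct elements $\gamma_m\in\Gamma_*$, depending on $\xi$. The
sets $\gamma_mU_i^+$ contain $\xi_i$ and shrink to it, so $\mu(\gamma_mV)\to1$. For
such $\xi$, the function $f(\cdot,\xi)$ is thus almost everywhere constant on $F$.
This property of $\xi$ is invariant, and so is the value of the constant. Since $\mu$
is ergodic, $f$ is almost everywhere constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Propositions~\ref{unique} and~\ref{double}, (i) implies (iii), (v) and the final
assertions. Clearly (iii) implies (ii). By \eqref{upper} and the Borel--Cantelli
lemma, (ii) implies (i).

Assume (v). An ergodic action which is not conservative is carried by a single orbit.
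In our case $\mu$ would then have an atom. The diagonal would have positive, hence
full, measure, and $\mu$ would be a Dirac mass. This is impossible because its support
contains $\Lambda$. So (iv) holds.

It remains to show that (iv) fails if $P(b)<\infty$. Let $M=F\times[0,1]^\Gamma$,
with the product $\nu$ of $\mu$ and the Lebesgue measures. The group acts on the
second factor by the shift, and $\pi$ is the projection to $F$. The set
\[
Z=F^-\times\{\lambda:\lambda(1)>\lambda(k)\text{ for all }k\in K\setminus\{1\}\}
\]
has positive measure and satisfies the hypothesis of Proposition~\ref{select}. Let
$A=Z'\times O_j\subset M\times F$. Suppose that $y=(\eta,\lambda,\xi)$ and
$\gamma^{-1}y$ lie in $A$, with $\gamma\ne1$. The proposition and convexity give
$\xi\in S_{2c}(\gamma)$ if $o$ comes first in all factors, and
$\eta\in S_{2c}(\gamma)$ if $\gamma o$ does. By \eqref{upper} and the Borel--Cantelli
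lemma, almost every $y\in A$ has only finitely many $\gamma$ with
$\gamma^{-1}y\in A$.

Choose $A_0\subset A$ of positive measure on which this number is at most some $N$.
Every point of $M\times F$ lies in at most $N$ translates of $A_0$. The integral over
$A_0$ of the sum of the Radon--Nikodym derivatives is the sum of the measures of these
translates, so it is at most $N$. The derivatives do not depend on $\lambda$. Hence
their sum is finite on a subset of $F\times F$ of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Project the density from Lemma~\ref{normal}(c) to $\prod_{\theta_i>0}\partial X_i$.
The result is a $b$-density for this subproduct, supported on its smallest nonempty
closed invariant set. The limit points of slope $\theta$ form a nonempty closed
invariant set, so we have obtained a $(b,\theta)$-density. Theorem~\ref{A}, applied to
the subproduct, gives the uniqueness. It also shows that the radial points of the
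subproduct have full measure if $P(b)=\infty$, and measure zero otherwise.

By definition, $L_\Gamma^{\mathrm{rad}}$ meets the stratum of slope $\theta$ in those
radial points for which the sequence $(\gamma_n)$ can be chosen with directions
tending to $\theta$. Suppose that $b$ is tangent only at $\theta$, and let
$D\subset E$ be open with $\theta\notin\overline D$. By Proposition~\ref{crit},
$\sum_{\Gamma_D}e^{-b(\gamma)}<\infty$. So almost every point lies in only finitely
many shadows $S_R(\gamma)$ of the subproduct with $\gamma\in\Gamma_D$. Using countably
many $D$ and $R$, we see that almost every radial point lies in
$L_\Gamma^{\mathrm{rad}}$.
\end{proof}

\section{Applications and examples}\label{appl}

\begin{proof}[Proof of Theorem~\ref{C}]
(a) Let $\mu'$ be a $b'$-density which is not singular to $\mu$. Its absolutely
continuous part is a multiple of a $b'$-density, and it is equivalent to $\mu$ by
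ergodicity. So we may assume that $\mu'=e^u\mu$. With $a=b'-b$ we then have
\begin{equation}\label{cob}
u(\gamma^{-1}\xi)-u(\xi)=\beta^a_\xi(o,\gamma o)\qquad\text{almost everywhere}.
\end{equation}
On the invariant set $\Gamma\cdot(F^-\times F^+)$ define
\[
G(\eta,\xi)=\sum_ia_i\sup_{p\in X_i}\big(\beta_{\eta_i}(o,p)+\beta_{\xi_i}(o,p)\big).
\]
Each supremum is attained at every point of a geodesic joining $\eta_i$ to $\xi_i$, so
$G$ is bounded on $F^-\times F^+$. Moreover,
\[
G(\gamma^{-1}\eta,\gamma^{-1}\xi)
=G(\eta,\xi)-\beta^a_\eta(o,\gamma o)-\beta^a_\xi(o,\gamma o).
\]
Thus $u(\eta)+u(\xi)+G(\eta,\xi)$ is invariant, and it is almost everywhere constant
by Theorem~\ref{A}. It follows that $u$ is essentially bounded on $F^+$, and by
\eqref{cob} also on $F=\Phi F^+$. For $\gamma\in\Gamma_*$ and $\xi\in\gamma F^+$, the
right side of \eqref{cob} is $a(\gamma)+O(1)$. So $a$ is bounded on $\Gamma_*$, and
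by Lemma~\ref{normal}(a) it is bounded on $\Gamma$.

(b) Let $\mu'$ and $\mu''$ be densities for $b'$ and $b''$. For $\gamma\in\Gamma_*$,
\eqref{jac} gives
\[
(\mu'+\mu'')(\gamma O)\gtrsim e^{-b'(\gamma)}+e^{-b''(\gamma)}\ge e^{-b(\gamma)} .
\]
By Lemma~\ref{vitali}, one of $\mu'$ and $\mu''$ is not singular to $\mu$. Now apply
(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The word length $n(\gamma)$ is comparable to $d(o,\gamma o)$ up to an additive
constant. Since $\theta_r>0$, there are $\kappa>0$ and a neighborhood $D$ of $\theta$
such that $|\gamma|_r\ge\kappa n(\gamma)$ for all but finitely many
$\gamma\in\Gamma_D$. For such $\gamma$ fix a word geodesic
$1=\gamma^{(0)},\dots,\gamma^{(n)}=\gamma$. In $X_r$, consecutive points
$\gamma^{(m)}o$ are at distance at most a constant $L$. Let $t_m$ be the distance from
$o$ to the projection of $\gamma^{(m)}o$ to the segment $\sigma=\sigma_{o,\gamma o}$.
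Then $|t_m-t_{m-1}|\le L$. As $X_r$ is $\mathrm{CAT}(-1)$, there is $R$, depending only
on $L$ and $\kappa$, such that $|t_m-t_{m-1}|\le\kappa/2$ whenever $\gamma^{(m)}o$ is
at distance more than $R$ from $\sigma$.

Call $m\ge1$ a \emph{record} if $t_m>t_l$ for all $l<m$. Call a record \emph{good} if
$\gamma^{(m)}o$ is at distance at most $R$ from $\sigma$. The sum of $t_m-t_{m-1}$
over all records is at least $|\gamma|_r\ge\kappa n$. Hence the number $N(\gamma)$ of
good records is at least $\kappa n/(2L)$.

Cutting the word at $k$ good records gives $\gamma=\alpha_0\cdots\alpha_k$ with
\[
\Big||\gamma|_i-\sum_{l}|\alpha_l|_i\Big|\lesssim k\qquad\text{for all }i.
\]
For $i=r$ this holds because the cut points are near $\sigma$ and have increasing
projections. For $i<r$ it follows from the Morse lemma. The tuple $(\alpha_l)$
determines $\gamma$ and the chosen records. So there is a constant $C$ with
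\[
\sum_\gamma\binom{N(\gamma)}{k}e^{-b(\gamma)}\le C^kP(b)^{k+1}\qquad(k\ge0).
\]
Suppose that $P(b)<\infty$. Multiplying by $\lambda^k$ for a small $\lambda>0$ and
summing over $k$ gives $\sum_\gamma(1+\lambda)^{N(\gamma)}e^{-b(\gamma)}<\infty$. Thus
$\sum_{\Gamma_D}e^{-b(\gamma)+sd(o,\gamma o)}$ converges for some $s>0$. This
contradicts Proposition~\ref{crit}, because $b$ is tangent at $\theta$. So
$P(b)=\infty$. Existence and uniqueness of the density follow from
Lemma~\ref{normal}(c) and Theorem~\ref{A}.

The function $\Psi_\Gamma$ is finite on the limit cone, since $\Gamma$ has at most
exponential growth. Let $b'$ and $b''$ be tangent at a slope $\theta$ in the interior
of the cone. Then $\theta_r>0$, and their midpoint is also tangent at $\theta$. By the
first part and Theorem~\ref{C}(b), $b'-b''$ is bounded on $\Gamma$. It therefore
vanishes on the limit cone, and $b'=b''$. A concave function with a unique
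supergradient at each point of an open set is continuously differentiable there.
\end{proof}

The condition $\theta_r>0$ cannot be omitted. Take a cocompact Fuchsian representation
and a singly degenerate Kleinian representation of a surface group, and let $\delta$
be the critical exponent of the latter. The vector $b=(0,\delta)$ is tangent at some
slope. However, its densities are not ergodic on pairs, as observed in \cite{KZ2}
after Theorem~1.8. So $P(b)<\infty$ by Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{E}(b)]
Let $T$ be the Cayley tree of the free group $\mathbb F_4$, and let $N$ be the kernel
of a surjection $\mathbb F_4\to\mathbb F_2$. Its limit set is $\partial T$. Its
critical exponent satisfies $\delta<\log7$ by the cogrowth theorem of Grigorchuk and
Cohen \cite{Co}, because the quotient is not amenable.

We claim that $N$ has more than one $\delta$-density; the argument is the usual one
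for normal subgroups (compare \cite{MYJ}). Suppose that $\mu$ is the only one. For
$\gamma\in\mathbb F_4$, the measure $e^{-\delta\beta_\xi(o,\gamma o)}\gamma_*\mu$ is a
multiple of a $\delta$-density of $N$. So it equals $\chi(\gamma)\mu$, where
$\chi:\mathbb F_4\to\RR_{>0}$ is a homomorphism. As $\mu$ has full support, the set of
rays from $o$ through $\gamma o$ has measure
$\asymp\chi(\gamma)^{-1}e^{-\delta|\gamma|}$. Hence
$\sum_{|\gamma|=n}\chi(\gamma)^{-1}\lesssim e^{\delta n}$. Pairing $\gamma$ with
$\gamma^{-1}$ and using $\chi+\chi^{-1}\ge2$ gives $7^n\lesssim e^{\delta n}$, a
contradiction. By Theorem~\ref{A} for $r=1$, all $\delta$-densities of $N$ therefore
give measure zero to its radial points.

Let $\Gamma=\mathbb F_4\times N$ act on $T\times T$, and let $b=(\log7,\delta)$. Then
$\delta_\theta(\Gamma)=\theta_1\log7+\theta_2\delta$, so $b$ is tangent at every
slope. Already the subgroup $\mathbb F_4\times\{1\}$ contributes an infinite sum to
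$P(b)$. The products of the uniform measure on $\partial T$ with two distinct
$\delta$-densities of $N$ are distinct $b$-densities. Their support is the limit set
$\partial T\times\partial T$. Both give $\rad$ measure zero, since the second
coordinate of a radial point is radial for $N$.
\end{proof}

\end{document}
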